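\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}

\title{A short proof of quantitative homogenization for the random G equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Cooperman's rate of homogenization for the G equation, with a smaller logarithmic factor. The main observation is that a bounded, centered, incompressible field with finite range of dependence has small averages on every large cube, almost surely. The waiting time is therefore bounded by a deterministic constant, and no percolation theory is needed.
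\end{abstract}
\maketitle

\section{Introduction}
Let $d \geq 2$, let $V$ be a random divergence-free vector field on $\R^d$, and let $u_0 \colon \R^d \to \R$ be Lipschitz. This paper concerns the viscosity solution of the G equation
\begin{equation}\label{eq:G}
\begin{cases}
D_t u^\varepsilon - |D_x u^\varepsilon| + V(\varepsilon^{-1}x) \cdot D_x u^\varepsilon = 0 & \text{in } \R_{>0} \times \R^d,\\
u^\varepsilon(0, \cdot) = u_0 & \text{in } \R^d,
\end{cases}
\end{equation}
which describes a flame burning at unit speed in a rapidly varying wind. Where the wind is faster than the flame, the Hamiltonian is not coercive. Even so, Cardaliaguet--Souganidis~\cite{CS} showed that in a stationary ergodic environment $u^\varepsilon$ converges, as $\varepsilon \to 0^+$, to the solution of a deterministic problem
\begin{equation}\label{eq:effective}
\begin{cases}
D_t \overline{u} = \overline{H}(D_x \overline{u}) & \text{in } \R_{>0} \times \R^d,\\
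\overline{u}(0, \cdot) = u_0 & \text{in } \R^d.
\end{cases}
\end{equation}
Cooperman~\cite{Coop1} found a rate for this convergence when $V$ has finite range of dependence. We give a simpler proof of that result, in the following sharper form.

\begin{mainthm}\label{thm:main}
Let $V$ be stationary and centered, with unit range of dependence, and suppose that $\Div V = 0$ and $\|V\|_{C^{1,1}} \leq L$ almost surely. There are constants $C(d, L) > 1 > c(d, L) > 0$ with the following property. For each $\beta \in [\frac12, 3]$ there is a random variable $T_0 \geq 2$, with $\E[\exp(c \log^{2\beta} T_0)] \leq C$, such that almost surely
\[ |u^\varepsilon(t, x) - \overline{u}(t, x)| \leq C \Lip(u_0) (t\varepsilon)^{1/2} \log^\beta(\varepsilon^{-1}t) \]
for all Lipschitz $u_0$ and all $\varepsilon > 0$, $t \geq \varepsilon T_0$ and $|x| \leq t$.
\end{mainthm}

Theorem~1 of~\cite{Coop1} has the factor $\log^3(\varepsilon^{-1}t)$ and the moment bound $\E[\exp(c\log^{3/2} T_0)] \leq C$, so it follows from the case $\beta = \frac34$. The second theorem of~\cite{Coop1} also follows from our estimates in a few lines.

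\begin{mainthm}\label{thm:continuity}
Let $\PP$ and $\PP^1, \PP^2, \dots$ be laws satisfying the hypotheses of Theorem~\ref{thm:main} with the same $L$. Suppose that $\PP^n \to \PP$ weakly as measures on $L^\infty(B_R; \R^d)$, for each $R > 0$. Then the effective Hamiltonians satisfy $\overline{H}^n \to \overline{H}$ locally uniformly.
\end{mainthm}

\subsection{Prior work}
The proof in~\cite{Coop1} starts from the qualitative controllability theorem of~\cite{CS} and uses percolation to route paths around regions where the waiting time is large. It then applies the martingale method of Kesten~\cite{Kesten}, in the form given by Armstrong--Cardaliaguet--Souganidis~\cite{ACS}, to a modified passage time. The expected passage time is handled by a rearrangement lemma followed by Alexander's skeleton method~\cite{Alexander}. The sequel~\cite{Coop2} allows a small divergence and lowers $\log^3$ to $\log^2$. It also works with a random waiting time and uses percolation.

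Our starting point is that the regions avoided by the percolation argument do not exist. Independence and incompressibility force the flux through every large face to be small (Lemma~\ref{lem:flux}). A related conditioning argument appears in~\cite[Section~2.2]{Coop2}, where it bounds integrals of $\Div V$. That uniformly small flux implies controllability is a theorem of Burago--Ivanov--Novikov~\cite{BIN}; see also~\cite{BIN2, Feldman}. Those proofs apply isoperimetric inequalities to the reachable set. We prove what we need by one integration by parts against an exponential weight. Decaying weights were used for this control problem by Kryzhevich--Stepanov~\cite{KS}, in combination with Poincar\'e recurrence.

For the fluctuations we keep the martingale of~\cite{Kesten, ACS}, but apply it only to the support function of the reachable set. Its expectation is almost additive in time, so the bias is bounded by the doubling argument of Hyers~\cite{Hyers}. Concentration and almost additivity for planar problems are also used in~\cite{AC, DSZ}. Support functions determine only the convex hull, and we recover the reachable set itself from Carath\'eodory's theorem. Alexander~\cite{Alexander} and Tessera~\cite{Tessera} use that theorem in an induction on scales for the expected metric in first-passage percolation. Our last step is a version of their idea, closest to Tessera's, which runs in a single realization of the environment.

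\subsection{Assumptions}
The hypotheses are those of~\cite[Section~1.2]{Coop1}. \emph{Stationary} means that $V(\cdot + x)$ and $V$ have the same law for each $x \in \R^d$, and \emph{centered} means that $\E[V(0)] = 0$. Let $\cG(A) := \sigma(V(x) : x \in A)$. \emph{Unit range of dependence} means that $\cG(A)$ and $\cG(A')$ are independent whenever $\dist(A, A') > 1$. Of the regularity assumption we use only that $V$ is $C^1$ with $|V| \leq L$ and $\Lip(V) \leq L$. We take $L \geq 1$ and set $M := L + 1$.

\subsection{Structure of the paper}
Section~\ref{sec:flux} contains two estimates on the wind. Section~\ref{sec:metric} derives controllability from them, bounds the fluctuations and the bias of the support function, and ends with a shape theorem. Section~\ref{sec:main} returns to the G equation. The outside results we rely on are textbook ones: the optimal control formula for viscosity solutions, Azuma's inequality, and elementary convexity. In particular, we construct $\overline{H}$ along the way.

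\subsection{Notation}
The letters $C$ and $c$ stand for positive constants depending only on $d$ and $L$, whose values may change between occurrences. Balls $B_r(x)$ are closed, and $B_r := B_r(0)$. Sums of sets are Minkowski sums, $tA := \{ta : a \in A\}$, and $\dist_H$ is the Hausdorff distance.

\section{Flux estimates}\label{sec:flux}
By incompressibility, the fluxes through two nearby parallel faces are almost equal. They are also independent and centered, so both must be small.

\begin{lem}\label{lem:flux}
Let $r > 0$ and $V_r(x) := r^{-d}\int_{[0, r]^d} V(x + z)\,dz$. Almost surely, $|V_r(x)| \leq 4d^{3/2}L/r$ for every $x \in \R^d$.
\end{lem}
\begin{proof}
Let $F(x)$ be the average of $V \cdot e_1$ over the face $x + \{0\} \times [0, r]^{d-1}$. The box $x + [0, 2] \times [0, r]^{d-1}$ has $2(d-1)$ lateral faces, each of area $2r^{d-2}$, so the divergence theorem gives
\[ |F(x) - F(x + 2e_1)| \leq 4dL/r. \]
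The variable $F(x + 2e_1)$ has mean zero and is independent of $F(x)$. Hence, almost surely,
\[ |F(x)| = \bigl|\E[F(x) - F(x + 2e_1) \mid F(x)]\bigr| \leq 4dL/r. \]
This holds simultaneously for all rational $x$, and so for all $x$ by continuity. Now $V_r(x) \cdot e_1$ is the average of $F(x + se_1)$ over $s \in [0, r]$. The other coordinates are bounded in the same way.
\end{proof}

From now on, fix $r := 32d^{3/2}L$ and discard a null set, so that $|V_r| \leq \frac18$ everywhere. A divergence-free field is orthogonal to gradients of compactly supported functions. The next lemma is a weighted version of this fact.

\begin{lem}\label{lem:weight}
Let $\eta(x) := e^{-\kappa|x|}$, where $\kappa := (16\sqrt{d}Lr)^{-1}$. Every smooth $w \colon \R^d \to \R$ with bounded gradient satisfies
\[ \left|\int_{\R^d} \eta\, V \cdot Dw\right| \leq \frac14 \int_{\R^d} \eta\, |Dw|. \]
\end{lem}
\begin{proof}
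For $z \in [0, r]^d$ and $s \in [0, 1]$, put $U := V(\cdot + sz)$. Since $\partial_s U = (z \cdot D)U$ and $\Div U = 0$,
\[ \partial_s U \cdot Dw = \Div\bigl((U \cdot Dw)z - (z \cdot Dw)U\bigr); \]
the two terms containing $D^2 w$ cancel. Multiply by $\eta$ and integrate by parts. As $|D\eta| = \kappa\eta$ almost everywhere, we get
\[ \left|\int \eta\, \partial_s U \cdot Dw\right| \leq 2L|z|\kappa \int \eta\, |Dw| \leq \frac18 \int \eta\, |Dw|. \]
Integrating in $s$ and averaging in $z$ gives $|\int \eta\, (V_r - V) \cdot Dw| \leq \frac18 \int \eta\, |Dw|$. The lemma follows because $|V_r| \leq \frac18$.
\end{proof}

\section{The metric problem}\label{sec:metric}
A \emph{controlled path} is a Lipschitz curve $\gamma$ with $|\dot\gamma + V(\gamma)| \leq 1$ almost everywhere, the sign being chosen to match~\eqref{eq:G}. Its speed is at most $M$. The \emph{passage time} $\theta(x, y) \in [0, \infty]$ is the least duration of a controlled path from $x$ to $y$. For compact $A \subseteq \R^d$, the \emph{reachable set} $\cR_t(A)$ consists of the endpoints of controlled paths which start in $A$ and have duration \emph{at most} $t$. By the Arzel\`a--Ascoli theorem, $\cR_t(A)$ is compact and $\cR_t(x) = \{\theta(x, \cdot) \leq t\}$. Directly from the definition,
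\begin{equation}\label{eq:semigroup}
\cR_{s+t}(A) = \cR_t(\cR_s(A)) \qquad \text{and} \qquad A \subseteq \cR_t(A) \subseteq A + B_{Mt}.
\end{equation}

These definitions make sense for any bounded Lipschitz field. By Gr\"onwall's inequality, reachable sets vary continuously with the time, the starting point and the field (under locally uniform convergence with common bounds), so the random quantities below are measurable. If such a quantity takes the same value on any two fields which agree on a set $E$, then it is $\cG(E)$-measurable. Indeed, we may evaluate it on the extension of $V|_E$ whose components are $\max\{-L, \sup_{a \in E}(V(a) \cdot e_i - L|x - a|)\}$.

\subsection{Controllability}
We first show that the waiting time is bounded by a constant.

\begin{thm}\label{thm:control}
Almost surely, $\theta(x, y) \leq C(1 + |x - y|)$ for all $x, y \in \R^d$.
\end{thm}
\begin{proof}
By the triangle inequality we may assume that $|x - y| \leq 1$. Lemma~\ref{lem:weight} holds for every translate of $V$, so we may also assume that $x = 0$. The Lipschitz bound on $V$ gives the following form of the cone property of~\cite{CS}:
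\begin{equation}\label{eq:segments}
\text{if $|v + V(a)| \leq \tfrac12$, then motion with velocity $v$ inside $B_{1/(2L)}(a)$ is a controlled path.}
\end{equation}
Any such $v$ has $|v| \leq M$. Set $\delta := (8LM)^{-1}$ and let $\phi$ be a smooth probability density supported in $B_\delta$. For $N > 0$, define
\[ f := \min(\theta(0, \cdot), N) \qquad \text{and} \qquad w := f * \phi. \]
Then $w$ is smooth with bounded gradient, and $f(z') \leq f(z) + \theta(z, z')$ for all $z, z'$.

\textit{Step 1.} We bound $Dw$ in $L^1(B_2)$. Let $a \in \R^d$ and $|v + V(a)| \leq \frac12$. By~\eqref{eq:segments}, we have $f(z + sv) \leq f(z) + s$ for $z \in B_\delta(a)$ and $0 \leq s \leq \delta$. Thus $w(a + sv) \leq w(a) + s$, and so $v \cdot Dw(a) \leq 1$. Maximizing over $v$ gives
\[ \tfrac12|Dw| - V \cdot Dw \leq 1 \qquad \text{in } \R^d. \]
Multiply by $\eta$ and integrate. Lemma~\ref{lem:weight} yields $\frac14\int \eta\,|Dw| \leq \int \eta$. Therefore $\int_{B_2}|Dw| \leq C$, uniformly in $N$.

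\textit{Step 2.} We deduce a bound on $f(y)$. Let $a := -4\delta V(0)$ and $b := y + 4\delta V(y)$. Since $4\delta M = 1/(2L)$, it follows from~\eqref{eq:segments} that a straight path of duration $4\delta$ leads from $0$ to any point of $B_{2\delta}(a)$, and from any point of $B_{2\delta}(b)$ to $y$. Hence
\[ w \leq 4\delta \quad \text{on } B_\delta(a) \qquad \text{and} \qquad w \geq f(y) - 4\delta \quad \text{on } B_\delta(b). \]
Both of these balls lie in $B_2$, so
\begin{align*}
|B_\delta|\,(f(y) - 8\delta) &\leq \int_{B_\delta} \bigl(w(b + z) - w(a + z)\bigr)\,dz\\
&\leq |b - a|\int_0^1\!\!\int_{B_\delta} |Dw(a + s(b - a) + z)|\,dz\,ds \leq 4\int_{B_2}|Dw| \leq C.
\end{align*}
Letting $N \to \infty$ gives $\theta(0, y) \leq C$.
\end{proof}

We record two consequences. Let $\cR^=_t(x)$ be the set of endpoints of controlled paths from $x$ of duration exactly $t$.

\begin{cor}\label{cor:stability}
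Almost surely, for all compact $A$, all $x \in \R^d$ and all $t, \rho \geq 0$,
\begin{gather}
\cR_t(A + B_\rho) \subseteq \cR_t(A) + B_{C(1 + \rho)}, \label{eq:stability}\\
\cR^=_t(x) \subseteq \cR_t(x) \subseteq \cR^=_t(x) + B_C. \label{eq:exact}
\end{gather}
\end{cor}
\begin{proof}
Theorem~\ref{thm:control} gives $A + B_\rho \subseteq \cR_s(A)$ with $s = C(1 + \rho)$. By~\eqref{eq:semigroup}, we have $\cR_t(\cR_s(A)) = \cR_s(\cR_t(A)) \subseteq \cR_t(A) + B_{Ms}$, which proves~\eqref{eq:stability}. For~\eqref{eq:exact}, prolong a path ending at $y$ by going back and forth between $y$ and $y + e_1$. Each trip takes time between $1/M$ and $C$, so the path continues forever and stays within distance $CM$ of $y$.
\end{proof}

\subsection{Random fluctuations in the support function}
For $t \geq 0$ and $x, p \in \R^d$, define
\[ h(t, x, p) := \max_{y \in \cR_t(x)} p \cdot (y - x) \qquad \text{and} \qquad m(t, p) := \E[h(t, x, p)]. \]
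By stationarity, $m$ does not depend on $x$. From~\eqref{eq:semigroup} and~\eqref{eq:stability} we get $0 \leq h(t, x, p) \leq Mt|p|$ and, for unit vectors $p$ and $p'$,
\begin{equation}\label{eq:h-lip}
|h(t, x, p) - h(t', x', p')| \leq C\bigl(1 + |t - t'| + |x - x'| + t|p - p'|\bigr).
\end{equation}
Recall Azuma's inequality: if a martingale $Z_0, \dots, Z_n$ has increments bounded by $b$, then $\PP[|Z_n - Z_0| > \lambda b\sqrt{n}] \leq 2e^{-\lambda^2/2}$ for all $\lambda \geq 0$.

\begin{prop}\label{prop:fluct}
For all $t, \lambda \geq 0$, $x \in \R^d$ and $|p| = 1$,
\[ \PP\left[|h(t, x, p) - m(t, p)| > \lambda\sqrt{1 + t}\right] \leq 2e^{-c\lambda^2}. \]
\end{prop}
\begin{proof}
We may take $x = 0$. Write $X := h(t, 0, p)$ and $n := \lfloor t \rfloor$. For $0 \leq k \leq n$, let $Q_k$ be the union of those cubes $z + [0, 1]^d$, $z \in \Z^d$, which meet $\cR_k(0)$. Then
\begin{equation}\label{eq:cubes}
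\cR_k(0) \subseteq \intr Q_k \qquad \text{and} \qquad Q_k \subseteq \cR_k(0) + B_{\sqrt{d}}.
\end{equation}
The $\sigma$-algebras $\cF_k := \sigma(Q_0, \dots, Q_k)$ are finite, and $\cF_0$ is trivial. Let $Z_k := \E[X \mid \cF_k]$. By Azuma's inequality, it suffices to show that the martingale $Z_0, \dots, Z_n, X$ has increments bounded by $C$. This holds for the last increment, because $X$ is within $M + \sqrt{d}$ of the $\cF_n$-measurable variable $\max_{y \in Q_n} p \cdot y$.

Fix $1 \leq k \leq n$ and an atom $\mathsf{A} = \{Q_0 = E_0, \dots, Q_k = E_k\}$ of $\cF_k$ with positive probability. Define a deterministic set $W$ and a random variable $Y$ by
\[ W := E_{k-1} + B_{M + \sqrt{d} + 2} \qquad \text{and} \qquad Y := \max\{p \cdot y : y \in \cR_{t-k+1}(W)\}. \]

We claim that $Y$ is independent of $\mathsf{A}$. On $\mathsf{A}$, no controlled path from $0$ touches $\partial E_k$ by time $k$. Changing the field outside $E_k$ does not affect a path before it touches $\partial E_k$, so it leaves $\cR_0(0), \dots, \cR_k(0)$ unchanged. Thus $\mathsf{A} \in \cG(E_k)$. Next, a path starting in $W$ can be restarted at its last visit to $W$, so $Y$ is $\cG(\R^d \setminus W)$-measurable. Finally, $E_k + B_2 \subseteq W$ by~\eqref{eq:semigroup} and~\eqref{eq:cubes}. The claim follows from the unit range of dependence.

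On $\mathsf{A}$ we have $\cR_{k-1}(0) \subseteq W \subseteq \cR_{k-1}(0) + B_C$. Applying $\cR_{t-k+1}$ and using~\eqref{eq:stability}, we find that $Y - C \leq X \leq Y$ on $\mathsf{A}$. By independence,
\[ \E[Y] - C \leq \E[X \mid \mathsf{A}] \leq \E[Y]. \]
The number $\E[Y]$ depends on $\mathsf{A}$ only through $E_{k-1}$. So, on each atom of $\cF_{k-1}$, the values of $Z_k$ lie in an interval of length $C$. Their average is $Z_{k-1}$, and therefore $|Z_k - Z_{k-1}| \leq C$.
\end{proof}

To make the estimate uniform, define for $T \geq 2$
\[ \Delta_T := \sup\left\{\frac{|h(t, x, p) - m(t, p)|}{\sqrt{1 + t}} : 0 \leq t \leq T,\ |x| \leq T,\ |p| = 1\right\}. \]
By~\eqref{eq:h-lip}, the supremum decreases by at most $C$ if we restrict $t$ to $\Z$, $x$ to $\Z^d$, and $p$ to a $T^{-1}$-net of the unit sphere. This leaves at most $CT^{2d}$ triples, so Proposition~\ref{prop:fluct} gives $\PP[\Delta_T > C + \lambda] \leq CT^{2d}e^{-c\lambda^2}$. Replacing $\lambda$ by $\lambda + C\sqrt{\log T}$, we obtain
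\begin{equation}\label{eq:Delta}
\PP\left[\Delta_T > C\sqrt{\log T} + \lambda\right] \leq e^{-c\lambda^2} \quad \text{for all } \lambda \geq 0, \qquad \text{and hence} \qquad \E[\Delta_T] \leq C\sqrt{\log T}.
\end{equation}

\subsection{Nonrandom scaling bias}
The bound on $\E[\Delta_T]$ makes $m$ almost additive in time. Write $\psi(t) := \sqrt{(1 + t)\log(2 + t)}$.

\begin{prop}\label{prop:bias}
The limit $\overline{H}(p) := \lim_{t \to \infty} t^{-1}m(t, p)$ exists for every $p \in \R^d$, and
\[ |m(t, p) - t\overline{H}(p)| \leq C|p|\,\psi(t) \qquad \text{for all } t \geq 0. \]
\end{prop}
\begin{proof}
By homogeneity we may take $|p| = 1$, and we drop $p$ from the notation. By~\eqref{eq:semigroup},
\[ h(s + t, 0) = \max_{z \in \cR_s(0)} \bigl(p \cdot z + h(t, z)\bigr). \]
With $T := 2 + M(s + t)$, each $h(t, z)$ in this maximum is within $\Delta_T\sqrt{1 + t}$ of $m(t)$. Thus $|h(s + t, 0) - h(s, 0) - m(t)| \leq \Delta_T\sqrt{1 + t}$. Taking expectations and using~\eqref{eq:Delta},
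\begin{equation}\label{eq:additive}
|m(s + t) - m(s) - m(t)| \leq C\psi(s + t) \qquad \text{for all } s, t \geq 0.
\end{equation}
In particular, for $k \geq 1$,
\[ \bigl|2^{-k}m(2^k t) - 2^{-(k-1)}m(2^{k-1}t)\bigr| \leq C2^{-k}\psi(2^k t) \leq C2^{-k/2}\sqrt{k + 1}\,\psi(t). \]
Summing over $k$, we see that $\ell(t) := \lim_{k} 2^{-k}m(2^k t)$ exists and that $|m(t) - \ell(t)| \leq C\psi(t)$. Applying~\eqref{eq:additive} to $2^k s$ and $2^k t$ shows that $\ell$ is additive on $[0, \infty)$. It is also nonnegative, so $\ell(t) = t\ell(1)$. The proposition follows with $\overline{H}(p) = \ell(1)$.
\end{proof}

The function $\overline{H}$ inherits convexity and positive homogeneity from $h$, and $c|p| \leq \overline{H}(p) \leq M|p|$ by Theorem~\ref{thm:control} and~\eqref{eq:semigroup}. It is therefore the support function of a compact convex set $\cS \subseteq B_M$; that is, $\overline{H}(p) = \max_{v \in \cS} p \cdot v$.

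\subsection{A shape theorem}
So far we know that the convex hull of $\cR_t(x)$ is close to $x + t\cS$. To approach a given point of $x + t\cS$, we spend a fixed fraction of the available time on a move supplied by Carath\'eodory's theorem, and then repeat from the new position.

\begin{thm}\label{thm:shape}
For all $T \geq 2$ and $\lambda \geq 0$, with probability at least $1 - e^{-c\lambda^2}$,
\begin{equation}\label{eq:shape}
\sup_{(t, x) \in [0, T] \times B_T} \dist_H(\cR_t(x), x + t\cS) \leq C\sqrt{T}\left(\sqrt{\log T} + \lambda\right).
\end{equation}
\end{thm}
\begin{proof}
Let $\Lambda := \Delta_{(M+1)T} + \sqrt{\log T}$. By~\eqref{eq:Delta}, it is enough to bound the supremum by $C\Lambda\sqrt{T}$. We work in the region
\[ \Gamma := \{(t, x) : 0 \leq t \leq T,\ |x| + Mt \leq (M + 1)T\} \supseteq [0, T] \times B_T. \]
The Hausdorff distance between compact convex sets equals the largest difference of their support functions on the unit sphere. So Proposition~\ref{prop:bias} gives
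\begin{equation}\label{eq:hull}
\dist_H(\conv\cR_t(x), x + t\cS) = \max_{|p| = 1}|h(t, x, p) - t\overline{H}(p)| \leq C\Lambda\sqrt{1 + t} \qquad \text{for } (t, x) \in \Gamma.
\end{equation}
In particular, every point of $\cR_t(x)$ is within $C\Lambda\sqrt{T}$ of $x + t\cS$. It remains to bound
\[ g(t) := \sup\{\dist(y, \cR_t(x)) : (t, x) \in \Gamma,\ y \in x + t\cS\}. \]

Let $(t, x) \in \Gamma$ with $t \geq 1$. Put $s := t/(d + 1)$, $A := \cR_s(x) - x$ and $K := \conv A$. By Carath\'eodory's theorem, each point of $(d + 1)K$ has the form $\sum_{i=0}^d \mu_i a_i$ with $a_i \in A$, $\mu_i \geq 0$ and $\sum_i \mu_i = d + 1$. Some $\mu_i$ is at least $1$, and subtracting the corresponding $a_i$ leaves a point of $dK$. Hence $(d + 1)K \subseteq A + dK$. Writing $\rho := \dist_H(K, s\cS)$, we obtain
\[ t\cS \subseteq (d + 1)K + B_{(d+1)\rho} \subseteq A + dK + B_{(d+1)\rho} \subseteq A + (t - s)\cS + B_{(2d+1)\rho}. \]
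By~\eqref{eq:hull}, $\rho \leq C\Lambda\sqrt{t}$. So each $y \in x + t\cS$ is within $C\Lambda\sqrt{t}$ of $z + (t - s)\cS$ for some $z \in \cR_s(x)$. By~\eqref{eq:semigroup}, this $z$ satisfies $(t - s, z) \in \Gamma$ and $\cR_{t-s}(z) \subseteq \cR_t(x)$. With $q := d/(d + 1)$, we have shown that
\[ g(t) \leq g(qt) + C\Lambda\sqrt{t} \qquad \text{for } 1 \leq t \leq T. \]
For $t < 1$ we have $g(t) \leq M$, since $x \in \cR_t(x)$. Iterating gives $g(t) \leq M + C\Lambda\sqrt{t}\sum_{k \geq 0} q^{k/2} \leq C\Lambda\sqrt{T}$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}
\subsection{Homogenization of solutions}
Equations~\eqref{eq:G} and~\eqref{eq:effective} both have the form $D_t u = \max_v v \cdot D_x u$, where $v$ ranges over $B_1(-V(\varepsilon^{-1}x))$ in the first case and over $\cS$ in the second. Their viscosity solutions are the value functions of the corresponding control problems~\cite[Chapter~III]{BCD}:
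\[ u^\varepsilon(t, x) = \sup\{u_0(\varepsilon y) : y \in \cR^=_{t/\varepsilon}(x/\varepsilon)\}, \qquad \overline{u}(t, x) = \sup\{u_0(y) : y \in x + t\cS\}. \]
Write $\tau := t/\varepsilon$ and $\xi := x/\varepsilon$. These formulas and~\eqref{eq:exact} give
\begin{equation}\label{eq:compare}
|u^\varepsilon(t, x) - \overline{u}(t, x)| \leq \varepsilon\Lip(u_0)\bigl(C + \dist_H(\cR_\tau(\xi), \xi + \tau\cS)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call an integer $j \geq 1$ \emph{bad} if~\eqref{eq:shape} fails for $T = 2^j$ and $\lambda = j^\beta$. This has probability at most $\exp(-c_0 j^{2\beta})$, where $c_0 = c_0(d, L) > 0$, so almost surely only finitely many integers are bad. Let $J$ be the largest bad integer, or $1$ if there is none, and set $T_0 := 2^J$. Since $\log T_0 \leq J$ and $2\beta \geq 1$,
\[ \E\left[\exp\left(\tfrac{c_0}{2}\log^{2\beta} T_0\right)\right] \leq e^{c_0/2} + \sum_{j \geq 2} \exp\left(\tfrac{c_0}{2}j^{2\beta}\right)\PP[j \text{ is bad}] \leq C. \]
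Suppose that $t \geq \varepsilon T_0$ and $|x| \leq t$, so that $\tau \geq T_0 \geq 2$ and $|\xi| \leq \tau$. Choose $j$ with $2^{j-1} \leq \tau < 2^j$. Then $j > J$, so $j$ is not bad, and $j \leq 3\log\tau$. Therefore
\[ \dist_H(\cR_\tau(\xi), \xi + \tau\cS) \leq C2^{j/2}j^\beta \leq C\tau^{1/2}\log^\beta\tau. \]
Inserting this in~\eqref{eq:compare} gives the stated estimate, because $\varepsilon\tau^{1/2} = (t\varepsilon)^{1/2}$. Taking $u_0$ linear shows that our $\overline{H}$ is the effective Hamiltonian of~\cite{CS, Coop1}.
\end{proof}

\subsection{Continuity of the effective Hamiltonian}
Here we need only Proposition~\ref{prop:bias}, whose constant is the same for all the laws involved.

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Fix $t > 0$ and $p \in \R^d$, and let $m^n$ be the mean of $h$ under $\PP^n$. On the closed set of fields with $|V| \leq L$ and $\Lip(V) \leq L$, the variable $h(t, 0, p)$ is a bounded continuous function of $V|_{B_{Mt}}$. Hence $m^n(t, p) \to m(t, p)$, and Proposition~\ref{prop:bias} yields
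\[ \limsup_{n \to \infty}|\overline{H}^n(p) - \overline{H}(p)| \leq C|p|\,\psi(t)/t. \]
Letting $t \to \infty$ gives pointwise convergence. It is locally uniform because every $\overline{H}^n$ is $M$-Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander} K.~S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. \textbf{25} (1997), 30--55.

\bibitem{AC} S.~Armstrong and P.~Cardaliaguet, \emph{Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions}, J. Eur. Math. Soc. \textbf{20} (2018), 797--864.

\bibitem{ACS} S.~Armstrong, P.~Cardaliaguet and P.~E. Souganidis, \emph{Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations}, J. Amer. Math. Soc. \textbf{27} (2014), 479--540.

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, 1997.

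\bibitem{BIN} D.~Burago, S.~Ivanov and A.~Novikov, \emph{A survival guide for feeble fish}, Algebra i Analiz \textbf{29} (2017), 49--59.

\bibitem{BIN2} D.~Burago, S.~Ivanov and A.~Novikov, \emph{Feeble fish in time-dependent waters and homogenization of the G-equation}, arXiv:1712.08395.

\bibitem{CS} P.~Cardaliaguet and P.~E. Souganidis, \emph{Homogenization and enhancement of the G-equation in random environments}, Comm. Pure Appl. Math. \textbf{66} (2013), 1582--1628.

\bibitem{Coop1} W.~Cooperman, \emph{Quantitative stochastic homogenization of the G equation}, arXiv:2111.05221.

\bibitem{Coop2} W.~Cooperman, \emph{On the random G equation with nonzero divergence}, arXiv:2204.04124.

\bibitem{DSZ} A.~Davini, R.~Saona and B.~Ziliotto, \emph{Stochastic homogenization of HJ equations: a differential game approach}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{43} (2026), 883--925.

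\bibitem{Feldman} W.~M. Feldman, \emph{Recovering coercivity for the G-equation in general random media}, arXiv:1911.00781.

\bibitem{Hyers} D.~H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{Kesten} H.~Kesten, \emph{On the speed of convergence in first-passage percolation}, Ann. Appl. Probab. \textbf{3} (1993), 296--338.

\bibitem{KS} S.~Kryzhevich and E.~Stepanov, \emph{The saga of a fish: from a survival guide to closing lemmas}, arXiv:1801.06200.

\bibitem{Tessera} R.~Tessera, \emph{Speed of convergence in first passage percolation and geodesicity of the average distance}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{54} (2018), 569--586.

\end{thebibliography}
\end{document}
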